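# REDISTRIBUTION FROM RICH TO POOR BRINGS WEALTH TO EVERY PLAYER: A PROOF OF PARRONDO'S PARADOX

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Parrondo's paradox occurs in Toral's model in which capital passes only from richer to poorer neighbours, a model so far studied only by simulation. For all parameters, the players share one asymptotic rate of gain and their capital differences have moments bounded in time. When redistribution and gambling are equally frequent, we exhibit a losing game that becomes winning for every number of players. Each other frequency and number of players also admits such a game. For Parrondo's classical coins we prove the paradox for rare and for frequent redistribution.

Two games that lose separately can win when they are mixed. This is Parrondo's paradox [1], a gambling counterpart of the ratchet effect. Toral [2] found by simulation that one of the games can be replaced by transfers of capital within an ensemble of players, made either at random or from the richer to the poorer. Ethier and Lee [3] proved the result for random transfers. They described the rich-to-poor model as considerably more difficult and noted that no rigorous results were known for it. We know of none obtained since. Here we establish its limit laws for all parameters and prove the paradox in four regimes, two of them uniformly in the number of players.

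There are $N\ge2$ players, with integer capitals $C_i(t)$. At each turn a randomly chosen player plays a redistribution game with probability $\gamma\in(0,1)$, and game B otherwise. Time $t$ counts turns per player. The mixture is winning if the rate of gain $\mu=\lim C_i(t)/t$ is positive.

We first recall the two versions that are already understood.

**Version I** [1]: A single player mixes the toss of one coin with **game B**. In game B a player with capital $k$ wins one unit with probability $p_k\in(0,1)$ and loses one with probability $q_k=1-p_k$, where $p_k$ has period $m$. The usual family [4,5] has $m\ge3$, $0<\rho<1$ and
$$p_0=\eta,\qquad p_1=\dots=p_{m-1}=p=\frac1{1+\rho},\qquad q=1-p .$$
It is fair for $\eta=\eta_*=\rho^{m-1}/(1+\rho^{m-1})$ and losing for $\eta<\eta_*$. Lowering every probability of the fair game by $\epsilon>0$ gives another losing game, $B_\epsilon$. The classical coins $1/10$ and $3/4$ correspond to $m=3$, $\rho=1/3$.

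**Version I′** [2]: Game B is mixed with **game A′**, in which the chosen player pays one unit to a random other player. The capital of each player modulo $m$ is then a finite Markov chain on its own. For $m=3$, Ethier and Lee [3] computed $\mu$ and proved a strong law and a central limit theorem.

Related work includes limit theorems for spatially dependent games [6], simulations of selective altruism [7] and of inequality control on networks [8], and the review [9]. Our subject is Toral's remaining version.

**Version I″** [2]: The players sit on a ring, and game B is mixed with **game A″**. Player $i$ pays one unit to a neighbour $j=i\pm1$ with probability $r_{ij}$ proportional to $(C_i-C_j)^+$. These probabilities add up to one, except that a player with no poorer neighbour pays nothing. For $N=2$ the richer player pays the poorer. The residues of the capitals no longer form a Markov chain.

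We begin with the gain. That $\mu$ exists and is common to all players is part of Theorem 2.

**Theorem 1.** *The following hold in version I″.*

*(a) Fix $\gamma\le1/2$, and either put $\rho=1/m$ or fix $\rho\in(0,1-2\gamma]$. There are $m_0$ and $c>0$ such that $\mu\ge c\rho^m$ for all $m\ge m_0$, all $\eta\in[\rho^m/2,1/2]$ and all $N\ge2$.*

*(b) Fix any $\gamma,\rho\in(0,1)$ and $N\ge2$. Then $\mu>0$ for all large $m$ and all $\eta\in[\rho^m/2,1/2]$.*

*(c) Fix $m\ge3$ and $\rho$, and use $B_\epsilon$ with $0\le\epsilon\le\gamma$. As $\gamma\to0$, uniformly in $N$,*
$$\mu=\theta\gamma\Delta+O\big(\epsilon+\gamma^2\log(1/\gamma)\big),\qquad \tfrac12-O(\gamma)\le\theta\le1-\tfrac1N .$$
*Here $\theta$ is the long-run fraction of players with a poorer neighbour, and $\Delta=\Delta(m,\rho)>0$. For the classical coins $\Delta=48/169$.*

*(d) Fix $m\ge3$, $\rho$ and $N$, and use $B_\epsilon$ with $\epsilon\ge0$ small enough. Then $\mu/(1-\gamma)\to w_N>0$ as $\gamma\to1$. For $\epsilon=0$, $w_N$ is exponentially small in $N$.*

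Since $\rho^m/2<\eta_*$, all four parts include strictly losing games. In particular, at Toral's value $\gamma=1/2$, part (a) gives a single losing game with which every member of every ensemble gets richer. For the fair classical coins, random transfers yield $48\gamma/169+O(\gamma^2)$ [3]. Part (c) therefore confirms, for each $N$ and small $\gamma$, Toral's observation that directed transfers earn less. It also shows that to leading order they earn at least half as much.

We turn to the distribution of the capital. Let $R=\max_iC_i-\min_iC_i$.

**Theorem 2.** *Take any $N\ge2$, any $\gamma\in(0,1)$ and any periodic coins $p_k\in(0,1)$. There are constants $\mu$ and $s>0$ such that, for every initial condition and every $i$, $C_i(t)/t\to\mu$ almost surely and $(C_i(t)-\mu t)/\sqrt t$ converges in law to $\mathcal N(0,s^2)$. Moreover $\sup_t\mathbb E\,R(t)^b<\infty$ for every $b\ge1$.*

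The variance among the players is at most $R^2$, so its mean stays bounded in time. This accounts for the nearly flat profiles seen in [2].

For the proofs we use continuous time and call the capitals $x_i$. Each player plays B at rate 1 and A″ at rate $\kappa=\gamma/(1-\gamma)$. If $v$ is the rate of gain in this time, then $\mu=(1-\gamma)v$. Player $i$ gives at rate $\kappa g_i$ and receives at rate $\kappa a_i$, where
$$g_i=\sum_jr_{ij}\in\{0,1\},\qquad a_i=\sum_jr_{ji}\in[0,2].$$
If $f$ has increments $e_k=f(k+1)-f(k)$, the generator acts by
$$\mathcal Gf(x_i)=(p_{x_i}+\kappa a_i)\,e_{x_i}-(q_{x_i}+\kappa g_i)\,e_{x_i-1}.\tag{1}$$
We often use the fact that a donor chooses its poorest neighbour with probability at least $1/2$.

We also need a standard fact about a single walker with positive periodic rates $U_k$ (up) and $W_k$ (down). The Poisson equation of its residue chain provides the speed $u$ and a *corrector* $f$, with $f(k)-k$ periodic and
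$$U_ke_k-W_ke_{k-1}=u.\tag{2}$$
All $e_k$ are positive. Indeed they average 1, and (2) passes positivity forwards if $u\ge0$ and backwards if $u\le0$. Multiplying over a period shows that $u$ has the sign of $\prod U_k-\prod W_k$.

**Proof of Theorem 2.** We use the method of fluid limits [10] with a state-dependent drift criterion [11]. For $a=0,1$, let $u_a$, $f_a$, $e^a$ be the speed, corrector and increments for the rates $U_k=p_k+\kappa a$, $W_k=q_k+\kappa$. Let $0<c_1\le e^a_k\le c_2$. By (1) and (2),
$$\mathcal Gf_a(x_i)=u_a+\kappa(a_i-a)\,e^a_{x_i}+\kappa(1-g_i)\,e^a_{x_i-1}.\tag{3}$$

Take initial states with ranges $R_n\to\infty$, and rescale the process as $(x(R_nt)-\min x(0))/R_n$. The drifts are bounded by $1+2\kappa$ and the martingale parts vanish. Along a subsequence, and on a suitable probability space, the paths therefore converge locally uniformly to a Lipschitz path $X$ with initial range 1. Since $f_a(k)-k$ is bounded, any linear inequality for the drifts (3) that holds throughout a time interval passes to the derivatives $X_i'$. In particular $X_i'\ge u_0$ always.

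Call $i$ a *peak* if $X_i>X_{i-1}$ and $X_i>X_{i+1}$. While $i$ is a peak we have $a_i=0$, $g_i=1$ and $a_{i-1}+a_{i+1}\ge1$, so
$$X_i'=u_0,\qquad X_{i-1}'+X_{i+1}'\ge2u_0+\kappa c_1 .$$
Neither gap of a peak can increase, so a peak at time $t$ has been a peak since time 0. The sum of its gaps starts at no more than 2 and falls at rate at least $\kappa c_1$. Hence there are no peaks after time $T_0=2/(\kappa c_1)$.

Let $t>T_0$ be a time at which the range is positive and all $X_i$, $\max X$ and $\min X$ are differentiable. A coordinate attaining the maximum or the minimum then has the same derivative as that extreme. Some player at the maximum has a strictly lower neighbour. For this player $g_i=1$ and $a_i\le1$ near $t$, so $(\max X)'\le u_1$.

For the minimum, label the players so that $X_0>X_1=\dots=X_l<X_{l+1}$ with $X_1=\min X$. Player 0 is not a peak, so $X_{-1}\ge X_0$ near $t$, and $r_{01}\to1$ uniformly there. In the unscaled process let $j\le l$ be the first positive index with $x_j\le x_{j+1}$; it may vary with time. Then $x_0>x_1>\dots>x_j$, so
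$$a_1\ge1-o(1),\qquad a_2,\dots,a_j\ge1,\qquad g_j=0 .$$
With $\lambda=c_1/(4c_2)$, equation (3) gives, whatever the value of $j$,
$$\sum_{k=1}^l\lambda^k\big(\mathcal Gf_1(x_k)-u_1\big)\ge\kappa\lambda^j\Big(c_1-\frac{c_2\lambda}{1-\lambda}\Big)-o(1)\ge\frac{\kappa c_1\lambda^N}2-o(1).$$
As $\sum\lambda^k<1$, we get $(\min X)'\ge u_1+\kappa c_1\lambda^N/2$. So the range of every fluid limit is zero at some fixed time $T$.

The number of turns is Poisson distributed, so all powers of the rescaled range are uniformly integrable. Hence for each $b\ge1$ there is $R_*$ such that, from any state with range $R>R_*$, the range at time $TR$ has $L^b$ norm at most $R/2$. Iterating and applying Minkowski's inequality, the hitting time of $\{R\le R_*\}$ has $L^b$ norm at most $2TR$.

Now identify $x$ with $x+(m,\dots,m)$. The resulting chain is irreducible, and $\{R\le R_*\}$ is a finite set. Thus the return time to a fixed state has all moments, in continuous time or counted in turns. The cycles between returns are independent and identically distributed. In each cycle all players gain the same amount, and no capital moves by more than the number of turns.

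The strong law and central limit theorem for regenerative processes now apply. We have $s>0$ because a cycle of $mN$ wins and a cycle of $mN$ losses are both possible. By the cycle formula, $R$ has all moments under the stationary law $\nu$. Finally, the transition probabilities satisfy $P^n(x,\cdot)\le\nu(\cdot)/\nu(x)$, which bounds the moments uniformly in time. ∎

From now on $\langle\cdot\rangle$ and $\mathbb P$ refer to $\nu$, which is rotation invariant by uniqueness. Any function $F$ of the identified state that grows at most polynomially in $R$ satisfies $\langle\mathcal GF\rangle=0$. Consequently, if $f$ has periodic increments,
$$\langle\mathcal Gf(x_i)\rangle=\frac vm\sum_{k=0}^{m-1}e_k.\tag{4}$$

**Proof of Theorem 1(a).** Call the multiples of $m$ *barriers*. The idea is that upward crossings of a barrier start at a rate of order $\eta$ at least, whereas transfers make a descent through a whole period exponentially rarer than $\rho^m$.

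Let $m$ be large. The sign $\lesssim$ hides constants independent of $m$, $\eta$ and $N$. Put
$$K=\lceil m^{1/2}\rceil,\quad \ell=\lceil m^{2/3}\rceil,\quad \pi_k=\mathbb P(x_i\equiv k),\quad Q=v^++\max_{1\le k\le K+1}\pi_k ,$$
with congruences taken modulo $m$. Say that $i$ *straddles* if $x_i>L\ge x_j$ for some neighbour $j$ and barrier $L$. Let $S$ be the probability of this event.

The hypotheses imply that $\kappa\le1$, that $\alpha=p-q$ is bounded away from zero, and that $\alpha\ge\kappa-2/m$. So the drift $\omega_i=\alpha+\kappa(a_i-g_i)$ of a player who is not at a barrier satisfies
$$\omega_i\ge\kappa a_i-2/m.\tag{5}$$

*Step 1: occupation above a barrier.* Taking a single nonzero increment in (4) gives
$$\frac vm=\big\langle(p_k+\kappa a_i)1_{x_i\equiv k}\big\rangle-\big\langle(q_{k+1}+\kappa g_i)1_{x_i\equiv k+1}\big\rangle.\tag{6}$$
For $1\le k\le m-2$ this implies $\pi_k\le(1+4/m)\pi_{k+1}+2v^+/m$. Iterating, $Q\lesssim\pi_k+v^+$ for $K<k\le\ell$, so
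$$\ell Q\lesssim\sum_{k=1}^\ell\pi_k+\ell v^+.\tag{7}$$

Let $I$ be the set of integers with residue in $[1,K]$, and put
$$Z_i=(\eta+\kappa a_i)1_{x_i\equiv0}+(\omega_i^++1/K)1_{x_i\in I}.$$
A player leaves residue 1 at rate at most 4, so
$$\big\langle(\eta+\kappa a_i)1_{x_i\equiv0}\big\rangle\le4\pi_1.\tag{8}$$
Summing (6) over $0\le k\le K$ gives $\langle\omega_i1_{x_i\in I}\rangle\le v^++2\pi_{K+1}$. By (5), $\omega_i^+\le\omega_i+2/m$. Altogether $\langle Z_i\rangle\lesssim Q$.

*Step 2: straddling is rare.* We claim that
$$S\lesssim\sqrt m\,Q.\tag{9}$$
Let $\varphi(y)=\min(y^+/K,1)$. Let $\zeta$ vanish outside $[-m,0]$, rise linearly from $\zeta(-m)=0$ to $\zeta(K-m)=m-K$, and equal $-z$ for $z\in[K-m,0]$. With $j,j'$ the two neighbours of $i$, define the bounded function
$$F=\sum_{L\in m\mathbb Z}\varphi(x_i-L)\,\zeta(x_j-L)\,\varphi(x_{j'}-L+2m).$$
For $N=2$ the last factor is 1 wherever $\zeta\ne0$, and we drop it.

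Only barriers with $z=x_j-L\in[-m,0]$ contribute to $\mathcal GF$, and there are at most two of them. The product rule yields the following terms.

- The generator acts on a factor $\varphi$ belonging to player $n$. By (1) the result is at most $Z_n/K$, and the other factors multiply it by at most $m$.

- It acts on $\zeta$, with $z\le K-m$. The result is at most $(m/K)Z_j$.

- It acts on $\zeta$, with $K-m<z<0$. The result is $-\omega_j\le2/m-\kappa r_{ij}$. The product of the other factors vanishes unless $i$ straddles.

- It acts on $\zeta$, with $z=0$. The term is at most $2\varphi(y)$, where $y=x_i-L$, and it vanishes unless $y\ge1$ and $x_{j'}>L-2m$. In that case $r_{ij}\ge y/(2y+2m)\ge K\varphi(y)/(4m)$. So the term is $\lesssim(m/K)Z_j$.

- A transfer changes two factors at once. The cross term has size at most $m/K^2$. It requires a factor $\varphi$ to change, so its player $n$ either has $x_n\in I$ or is receiving at a barrier. The contribution is again $\lesssim(m/K)Z_n$.

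Let $H_j$ be the event that $i$ straddles, $x_j\le x_{j'}$, $x_j\not\equiv0$ and $x_i,x_j\notin I$. On $H_j$ the third case applies with both factors $\varphi$ equal to 1 and with $r_{ij}\ge1/2$. Hence $\langle\mathcal GF\rangle=0$ gives
$$\mathbb P(H_j)\lesssim(m/K)Q+S/m .$$

If $i$ straddles and $j$ is its poorest neighbour, $H_j$ can fail in two ways. One of $x_i,x_j$ may lie in $I$, which has probability $\lesssim KQ$. Or $x_j\equiv0$, in which case $a_j\ge1/2$; by (8) this has probability $\lesssim Q$. Summing over both neighbours gives $S\lesssim(m/K+K)Q+S/m$, which proves (9).

*Step 3: the benefit of transfers.* Let $\tau=(1-\delta)\rho$, with $\delta\in(0,1/2]$ to be chosen. Take periodic increments with $e_k=\tau^{(k-\ell)^+}$ for $0\le k\le m-1$. By (1), (4) and rotation invariance,
$$v^+\ge\sum_{k=0}^{m-1}\pi_k(p_ke_k-q_ke_{k-1})+\kappa\Big\langle\sum_jr_{ij}(e_{x_j}-e_{x_i-1})\Big\rangle.\tag{10}$$
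The coefficient of $\pi_k$ equals $\alpha$ for $1\le k\le\ell$. It is at least $-2\delta e_k$ for $k>\ell$, and at least $-e_{m-1}$ for $k=0$.

If $i$ does not straddle, every term of the second sum is nonnegative, because $e_k$ is nonincreasing on $[0,m-1]$ and a transfer requires $x_j\le x_i-1$. Let $\Gamma\ge0$ be the contribution of this event to the average. The complementary event contributes at least $-S$.

For $\ell<k\le m-2$, let $E_k$ be the event that, for some barrier $L$, $x_i\ge L+k+2$ while a neighbour has capital at most $L+k$. If $i$ does not straddle and $j$ is its poorest neighbour, telescoping gives
$$(1-\tau)\sum_ke_k1_{E_k}\le e_{x_j}-e_{x_i-1}.$$
Hence $\sum_ke_k\mathbb P(E_k)\le(2\Gamma+S)/(1-\rho)$.

Moreover $\pi_k\lesssim\mathbb P(E_k)$. To see this, let $x_i\equiv k$ and fix a neighbour $j$. If $x_j\le x_i$, two wins of $i$ produce $E_k$. If $x_j>x_i$, at most one win of $j$ produces the same event for player $j$. Each of these wins has rate $p\ge1/2$, and an event depending on two adjacent players is left at rate at most 6. By stationarity, the event before each win is at most 12 times as probable as the event after it.

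Thus (10) becomes
$$v^+\ge\alpha\sum_{k=1}^\ell\pi_k+\kappa(\Gamma-S)-c\,\delta(\Gamma+S)-2e_{m-1},$$
with $c$ independent of $\delta$, $m$, $\eta$ and $N$. Fixing $\delta\le\kappa/c$, we obtain
$$\sum_{k=1}^\ell\pi_k\lesssim S+e_{m-1}+v^+.\tag{11}$$

*Step 4: conclusion.* Combining (7), (9) and (11) gives $\ell Q\lesssim\sqrt m\,Q+e_{m-1}+\ell v^+$. Since $\ell/\sqrt m\to\infty$,
$$Q\lesssim e_{m-1}+v^+.$$
Also $e_{m-1}/\rho^m=(1-\delta)^{m-1-\ell}\rho^{-\ell-1}\to0$, because $\ell\log(1/\rho)=o(m)$.

Transfers conserve capital, so $v=\langle p_{x_i}-q_{x_i}\rangle\ge\alpha-2\pi_0$. Hence either $v\ge\alpha/2$ or $\pi_0\ge\alpha/4$. In the second case (8) gives $Q\ge\eta\pi_0/4\gtrsim\rho^m$. In both cases $v\gtrsim\rho^m$ for large $m$. ∎

**Proof of Theorem 1(b).** We now count turns. Constants may depend on $\gamma$, $\rho$ and $N$, but not on $m$ or $\eta$. Let $M=\min_ix_i$ and $\Phi_\tau=\sum_i\tau^{x_i}$. Say that $M$ is *near* a barrier $L$ if $|M-L|\le K$, where $K\ge3$ is now a constant.

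Suppose $M$ is near no barrier, and consider the next three turns. A toss of the coin $p$ preserves the mean of $\Phi_\rho$. A toss of the coin $\eta$ raises $\Phi_\rho$ by at most $\rho^{M+K}$. By convexity, no transfer raises it.

With probability bounded below, a neighbour of a poorest player reaches capital at least $M+2$ by at most two wins, and then pays that player. This transfer lowers $\Phi_\rho$ by at least $(1-\rho)^2\rho^M$. Since $\Phi_\rho\le N\rho^M$, a large $K$ gives, for $\tau=\rho$ and some $c>0$,
$$\mathbb E[\Phi_\tau\text{ after three turns}]\le(1-c)\Phi_\tau.\tag{12}$$
Now divide by $\tau^M$ and use that $\sup_{n\ge-3}|\tau^n-\rho^n|\to0$ as $\tau\to\rho$. This shows that (12) also holds, with a smaller $c$, for some fixed $\tau<\rho$.

Choose an integer $K'$ with $N\tau^{K'-K}\le1/2$. Put $n_0=N(K+K'+2)+1$, and let $m$ be large. An *attempt* starts with $M$ near a barrier $L$ and runs for $n_0$ turns. It then continues in blocks of three turns until $M$ is near a barrier, which must be $L-m$, $L$ or $L+m$. By (12), its duration has a geometric tail, uniformly in the starting state.

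The following course of the first $n_0$ turns has probability at least $c'\eta$.

1. The players below $L$ win until they reach $L$.
2. If nobody is above $L$, one player wins with the coin $\eta$.
3. While somebody is at $L$, a player above $L$ pays an adjacent player at $L$, first winning once if the donor is at $L+1$.
4. A poorest player wins in each remaining turn.

This leaves $M\ge L+K'$. By (12) and optional stopping, the attempt then ends near $L+m$ with probability at least $1/2$.

On the other hand, $M\ge L-K-n_0$ after any $n_0$ turns. Optional stopping bounds the probability of ending near $L-m$ by $N\tau^{m-2K-n_0}$. For large $m$ this is below $c'\eta/4$, since $\tau<\rho$ and $\eta\ge\rho^m/2$.

Each attempt therefore advances the barrier by at least $mc'\eta/4$ in conditional mean. The strong law for martingales, applied to the advances and to the durations, gives $\mu>0$. ∎

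**Proof of Theorem 1(c).** Constants now depend only on $m$ and $\rho$. For the fair game B, let $\pi^B$ be the stationary law of the residue and $h$ the corrector, with increments $d_k$. Let $\mathcal G_0$ be the generator of $N$ independent players of that game. If $F$ has bounded increments and depends on at most three players, then $\mathcal GF-\mathcal G_0F=O(\kappa)$, and so
$$\langle\mathcal G_0F\rangle=O(\kappa).\tag{13}$$

Take $F=|h(x_i)-h(x_{i+1})-y|$ with $y$ real. By Jensen's inequality $\mathcal G_0F\ge0$. Where $F\le\frac12\min d_k$, one move of player $i$ takes the argument across zero, and $\mathcal G_0F$ is bounded below by a positive constant. By (13) this event has probability $O(\kappa)$, uniformly in $y$.

Since $h(k)-k$ is bounded, the gap $D=x_i-x_{i+1}$ therefore satisfies
$$\sup_n\mathbb P(D=n)=O(\kappa),\qquad\text{and hence}\qquad\Big\langle\frac1{1+|D|}\Big\rangle=O\big(\kappa\log(1/\kappa)\big).\tag{14}$$

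Let $r$ be $r_{ij}$ or $r_{ji}$, and let $D,D'$ be the amounts by which the donor exceeds its two neighbours. A unit change of one capital changes $r$ by
$$O\big((1+|D|)^{-1}+(1+|D'|)^{-1}\big).$$
This is trivial if $|D|\le1$ or $|D'|\le1$. Otherwise $r$ can change only when both gaps are positive, and then by $O(1/(D+D'))$.

Given a periodic function $\phi$, choose a periodic $\psi$ with $\mathcal G_0\psi=\phi-\pi^B(\phi)$. Applying (13) to $F=r\psi(x_i)$ and using (14), we find
$$\langle r\phi(x_i)\rangle=\langle r\rangle\,\pi^B(\phi)+O\big(\kappa\log(1/\kappa)\big).$$
By (1) and (4), $v=\kappa\langle a_id_{x_i}-g_id_{x_i-1}\rangle+O(\epsilon)$. Since $\langle a_i\rangle=\langle g_i\rangle=\theta$, the stated expansion follows with
$$\Delta=\sum_k\pi^B_k(d_k-d_{k-1}).$$

Fairness gives $\pi^B_kp_k=\pi^B_{k+1}q_{k+1}$. Together with (2), this makes $\pi^B_kp_kd_k=\pi^B_kq_kd_{k-1}$ a constant $\beta>0$. Writing $\xi=\log(1/\rho)$,
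$$\Delta=\beta\sum_k\Big(\frac1{p_k}-\frac1{q_k}\Big)=2\beta\big[\sinh((m-1)\xi)-(m-1)\sinh\xi\big]>0 .$$
For the classical coins $\pi^B_0=5/13$ and $d_0=27/13$, so $\Delta=\frac{27}{338}\cdot\frac{32}9=\frac{48}{169}$.

Finally, a poorest player has $g_i=0$, so $\theta\le1-1/N$. Every edge with unequal capitals has an endpoint with $g_i=1$, and each player lies on at most two edges. Hence $\theta\ge\frac12\mathbb P(D\ne0)=\frac12-O(\kappa)$. ∎

**Proof of Theorem 1(d).** Let $V=\sum_i(x_i-\bar x)^2$, where $\bar x$ is the mean capital, and let $D_*$ be the largest gap between neighbours. A toss changes $V$ by at most $2ND_*+1$. A transfer across a gap $D$ lowers it by $2(D-1)$. Hence
$$\mathcal GV\le N(2ND_*+1)-\kappa(D_*-1)^+,$$
and $\langle\mathcal GV\rangle=0$ gives $\mathbb P(D_*\ge2)=O(1/\kappa)$ as $\kappa\to\infty$.

Each of the finitely many states with $D_*\le1$ and $R\ge2$ contains an arc of capitals $k+1,k,\dots,k,k-1$. Passing the extra unit along this arc leads to $D_*\ge2$ within $N$ transfers, each of rate at least $\kappa/2$. For such a step $x\to y$, stationarity gives $\kappa\nu(x)/2\le N(1+\kappa)\nu(y)$. Therefore $\mathbb P(R\ge2)=O(1/\kappa)$.

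When $R\le1$ and the total capital is $n=Nk+j$ with $0\le j<N$, a play of B wins with probability
$$U_n=(1-j/N)\,p_k+(j/N)\,p_{k+1}.$$
Let $w_N$ and $f$ be the speed and corrector for the rates $U_n$ and $1-U_n$, which have period $mN$. Then $\mathcal Gf(\sum_ix_i)$ equals $Nw_N$ on $\{R\le1\}$. It is bounded independently of $\kappa$, and its mean is $Nv$. So $v=w_N+O(1/\kappa)$.

The speed $w_N$ has the sign of $\sum_n\log[U_n/(1-U_n)]$, summed over a period. Let $\epsilon=0$, $\bar p=(p+\eta_*)/2$ and $y_j=(p-\eta_*)(\frac12-\frac jN)$. The two terms with index $j$ and $k=0,m-1$ add up to
$$\log\frac{\bar p^2-y_j^2}{(1-\bar p)^2-y_j^2}.$$
As $m\ge3$, we have $\bar p<1/2$, so this is strictly decreasing in $y_j^2$. Also $y_j^2<y_0^2$ for $0<j<N$. The whole sum thus exceeds $N\sum_k\log(p_k/q_k)=0$. Hence $w_N>0$, and by continuity this persists for small $\epsilon$.

For the last claim, a fixed positive fraction of the period consists of consecutive $n$ with $U_n\le(\eta_*+\frac12)/2<\frac12$. By (2) the increments of $f$ are at least $w_N$, and they grow geometrically along this stretch. Their sum over the period is $mN$, so $w_N$ is exponentially small in $N$. ∎

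In conclusion, payments from richer to poorer neighbours always give the ensemble one common rate of gain, and in each of four regimes they make that rate positive although game B loses. Two questions remain open. The first is the sign of $\mu$ for the classical coins at intermediate $\gamma$. This includes the case $m=3$, $\gamma=1/2$, $N=200$ simulated in [2], where Theorem 2 applies but positivity still rests on the simulation. The second is whether the modulus in part (b) can always be chosen independently of $N$.

---

[1] G. P. Harmer and D. Abbott, Nature **402**, 864 (1999).

[2] R. Toral, Fluct. Noise Lett. **2**, L305 (2002); arXiv:cond-mat/0206385.

[3] S. N. Ethier and J. Lee, Electron. J. Probab. **17**, no. 20 (2012); arXiv:1109.4454.

[4] R. Pyke, *On random walks and diffusions related to Parrondo's games*, IMS Lecture Notes–Monograph Series (2003).

[5] S. N. Ethier and J. Lee, *How strong can the Parrondo effect be?*, arXiv:1901.08257.

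[6] S. N. Ethier and J. Lee, *Parrondo games with spatial dependence*, arXiv:1202.2609.

[7] D. A. Zappalà, A. Pluchino and A. Rapisarda, *Selective altruism in collective games*, arXiv:1401.3946.

[8] J. A. Miszczak, *Constructing games on networks for controlling the inequalities in the capital distribution*, arXiv:2201.10913.

[9] J. M. R. Parrondo and L. Dinis, *Brownian motion and gambling: from ratchets to paradoxical games*, arXiv:1410.0485.

[10] J. G. Dai, Ann. Appl. Probab. **5**, 49 (1995).

[11] S. P. Meyn and R. L. Tweedie, Ann. Appl. Probab. **4**, 149 (1994).
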